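\documentclass{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\title[Elliptic lifts of basic hypergeometric identities]{Elliptic lifts of very-well-poised basic hypergeometric identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Elliptic hypergeometric identities turn into basic hypergeometric identities when the nome $p$ tends to $0$. We show that at the top of the basic hierarchy this limit can be reversed. Every space of solutions of a symmetric $q$-difference equation which is regular at the origin has a canonical elliptic analogue. The correspondence respects sums and products, and every symmetric elliptic difference equation arises from it. For the elliptic beta integrals of all orders, and for the iterated integrals of the Bailey chain, it recovers the elliptic integral from its value at $p=0$. Hence every polynomial relation between these basic integrals, as functions of a free variable, is the limit of an elliptic relation. If such a relation is a transformation formula for an irreducible function, the elliptic integrals satisfy the same transformation up to a factor independent of that variable.
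\end{abstract}

\maketitle

\section{Introduction}
The theory of elliptic hypergeometric functions has largely been built by generalizing known $q$-series identities. The summation of Frenkel and Turaev \cite{FT} generalizes Jackson's sum, Spiridonov's beta integral \cite{Spi1} generalizes the Nassrallah--Rahman integral, and the multivariate evaluations proved by Rains \cite{Rtrafo} generalize integrals of Gustafson \cite{Gus}. In each case the basic identity is balanced and very well poised, and the elliptic identity is obtained by replacing each factor by its elliptic counterpart. Spiridonov \cite{Spi3} explained why these conditions are natural at the elliptic level. That does not say why the replacement should preserve the truth of an identity, and each of the elliptic identities was given a proof of its own.

The passage from elliptic to basic is much better understood. Van de Bult and Rains \cite{vdBR} organized the limits $p\to0$ of the elliptic beta integral by the faces of a polytope, and van de Bult \cite{vdB} added the limits along geometric sequences, which include bilateral series. The article \cite{vdB} opens with the hope that each basic hypergeometric result is the limit of an elliptic one, and conversely. In the present article we prove a general theorem in the direction from basic to elliptic, for the top level of the basic hierarchy. As far as we know, this direction has so far been treated one identity at a time.

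Our first result does not involve integrals. Consider functions which satisfy a linear $q$-difference equation with rational coefficients, symmetric under $z\to1/z$ and regular at $0$. We attach to each space of such functions, and each nome $p$, a canonical space of functions satisfying an elliptic difference equation. Sums and products are preserved, and for all but countably many $p$ so are dimensions, subspaces and homomorphisms. Every polynomial relation among the basic functions is a limit of one among the elliptic functions. In the other direction, every symmetric elliptic difference equation is obtained in this way.

Our second result says that this abstract construction agrees with the replacement of $q$-Pochhammer symbols by elliptic gamma functions under the integral sign. We prove this for the beta integrals $E_m$ of every order, and more generally for the multiple integrals, of any dimension, obtained by iterating the transform in Spiridonov's Bailey lemma \cite{Spi2}. The parameters need not be generic, so identities which hold only for special parameters are included. The third result makes the conclusion explicit for transformation formulas. If two such integrals agree at $p=0$, and the basic function is irreducible, then they agree for all $p$ up to a factor independent of the free variable. All the hypotheses here concern the basic level only.

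We do not settle the hope of \cite{vdB} in full. Our identities must contain a free variable, and we do not determine the factor just mentioned. Unbalanced and confluent identities are reached only when they are degenerations of identities at the top level.

The method is to compare monodromy data. Birkhoff \cite{Bir} classified regular $q$-difference equations by a $q$-elliptic connection matrix, and Etingof \cite{Eti} and Sauloy \cite{Sau} showed that this classification is compatible with subquotients and tensor products. The case $p=0$ of Section \ref{secspaces} is a symmetric version of their results. Monodromy for elliptic difference equations is due to Krichever \cite{Kri} and Rains \cite{Riso}. The closest earlier work is the elliptic Riemann--Hilbert correspondence of Rains \cite{Rnc}, which exchanges $p$ and $q$ and commutes with the Bailey transform. That correspondence is between two elliptic categories, for fixed non-zero $p$ and $q$. Our observation is that for well-poised integrals the monodromy can be written in a form which does not contain $p$ at all, so that it can be read off at $p=0$. This was suggested by the elliptic dependence on $x$ of the limits along $p=xq^v$ in \cite{vdB}.

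Section \ref{secnot} fixes notation and Section \ref{secint} introduces the integrals. In Section \ref{secframe} we explain what we mean by an elliptic analogue and state the theorems. The three sections after that lift spaces, functions and integrals, in this order. The last section deals with transformation formulas and gives examples.

\section{Theta functions, elliptic gamma functions and Casoratians}\label{secnot}
We always assume $0<|q|<1$ and $|p|<1$. We write
\[
(x;q)=\prod_{j\geq0}(1-xq^j),\qquad (x;p,q)=\prod_{i,j\geq 0}(1-xp^iq^j),\qquad
\theta(x;q)=(x,q/x;q),\qquad \Gamma(x)=\frac{(pq/x;p,q)}{(x;p,q)}.
\]
Several arguments, or a sign $\pm$, denote a product. We abbreviate $\theta(x)=\theta(x;q)$, and display the nome only when it is $p$. We will use
\begin{equation}\label{eqbasic}
\theta(qx)=-\frac{\theta(x)}{x},\qquad \theta(x/q)=-\frac xq\,\theta(x),\qquad \Gamma(px)=\theta(x)\Gamma(x),\qquad
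\frac1{\Gamma(z^{\pm2})}=\theta(z^2;p)\,\theta(z^{-2}).
\end{equation}

On meromorphic functions on $\C^*$ we have the operators $\sigma f(z)=f(qz)$ and $\iota f(z)=f(1/z)$. For $p\neq0$ let $K_p$ be the field of meromorphic functions with $f(pz)=f(z)$, and put $K_0=\C(z)$. Convergence of meromorphic functions means locally uniform convergence outside a discrete subset of $\C^*$.

Every element of $K_0$ is a limit of elements of $K_p$ as $p\to0$. Indeed, if a rational function $\phi$ vanishes at $0$ and $\infty$, then $\sum_{k\in\Z}\phi(p^kz)\to\phi(z)$, and every rational function is a quotient of two such functions.

By Casorati's criterion, $f_1,\ldots,f_r$ are linearly independent over $K_q$ if and only if the determinant $\det(\sigma^{j-1}f_i)_{i,j=1}^r$ is not identically zero. We also need the following variant.

\begin{lemma}\label{lemcas}
If $f_1,\ldots,f_r$ are holomorphic at $0$ and linearly independent over $\C$, then $\det(\sigma^{j-1}f_i)\neq0$.
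\end{lemma}
\begin{proof}
After a constant change of basis the $f_i$ vanish to distinct orders $k_i$ at $0$. The leading coefficient of the determinant is then a non-zero multiple of the Vandermonde determinant in the $q^{k_i}$.
\end{proof}

\section{The integrals of the Bailey chain}\label{secint}
The integrals we consider are symmetric functions of one distinguished variable. Their balancing conditions are recorded by a weight $(n,\lambda)\in\Z\times\C^*$. A product of functions of weights $(n,\lambda)$ and $(n',\lambda')$ has weight $(n+n',\lambda\lambda')$.

\begin{definition}\label{defbailey}
The \emph{elementary factors} are
\[
\Gamma(az^{\pm1})\quad(0<|a|<1),\qquad \frac1{\Gamma(bz^{\pm1})}\quad(|b|>|q|),\qquad \theta(dz^{\pm1})\quad(d\in\C^*),
\]
of weights $(1,a)$, $(-1,1/b)$ and $(-2,1/q)$. If $F$ has weight $(2,t^{-2})$, where $|t|<1$ and $t^2\notin q^{\Z}$, then its \emph{transform}
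\begin{equation}\label{eqtransform}
G(w)=\int_{|z|=1}F(z)\,\frac{\Gamma(tz^{\pm1}w^{\pm1})}{\Gamma(z^{\pm2})}\,\frac{dz}{2\pi iz}
\end{equation}
has weight $(2,t^2)$. A \emph{Bailey integral} is a function obtained from $1$ by finitely many transforms and multiplications by elementary factors. All parameters are independent of $p$.
\end{definition}

The integral \eqref{eqtransform} defines $G$ near the unit circle, and we use the same letter for its meromorphic continuation. Every weight occurs as the weight of a product of factors of the first two kinds. Thus we can always normalize a Bailey integral to have weight $(0,1)$.

A single transform applied to
\begin{equation}\label{eqdensity}
F(z)=\frac{\prod_{r=3}^{m+5}\Gamma(t_rz^{\pm1})}{\prod_{j=1}^{m+1}\Gamma(s_jz^{\pm1})}
\end{equation}
gives, up to a constant, the elliptic beta integral $E_m$ with the $2m+6$ parameters $t_1=tw$, $t_2=t/w$, $t_3,\ldots,t_{m+5}$ and $pq/s_j$. The condition on the weight is its balancing condition $\prod_rt_r=\prod_js_j$. Setting $p=0$ replaces each $\Gamma(x)$ by $1/(x;q)$. In the notation of \cite{vdB} this is the limit in the direction $\alpha=(0^{m+5},1^{m+1})$. For $m=0$ it is the Nassrallah--Rahman integral, and for $m=1$ it is a sum of two very-well-poised ${}_{10}\phi_9$ series \cite{vdBR}.

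\section{The general framework of the lifts}\label{secframe}
In this section we say what an elliptic analogue should be, and we state the main results. Asking only for some elliptic function with the right limit would be too weak, since any $p$-dependent perturbation would qualify. We want the difference equations and the algebraic relations to survive as well. It is therefore better to start with spaces of functions.

\begin{definition}
A \emph{space with nome $p$} is a finite-dimensional $K_p$-vector space of meromorphic functions on $\C^*$ which is stable under $\sigma$ and $\iota$. We call it \emph{basic} if $p=0$ and \emph{elliptic} otherwise. Subspaces are required to be stable, and homomorphisms are $K_p$-linear maps commuting with $\sigma$ and $\iota$.

A basis of a basic space, written as a column $\mathbf f$, satisfies a system $\mathbf f(qz)=A(z)\mathbf f(z)$. The space is \emph{regular} if this system has a fundamental matrix which is meromorphic at $0$.
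\end{definition}

Regularity does not depend on the basis. It holds for example if $A(0)=1$, since then $A(z)^{-1}A(qz)^{-1}\cdots$ converges. For the space spanned by $\prod_j(b_jz^{\pm1};q)/(a_jz^{\pm1};q)$ it is the balancing condition $\prod_ja_j/b_j\in q^\Z$.

The construction is modelled on the factorization
\begin{equation}\label{eqmodel}
\Gamma(az^{\pm1})=\Gamma(az,ap/z)\cdot\frac1{\theta(a/z)}.
\end{equation}
The second factor does not contain $p$. The first is invariant under $z\to p/z$, and at $p=0$ it is holomorphic at the origin. So to pass between the two levels we should keep the second factor and change the first.

\begin{definition}
A \emph{connection datum} of rank $r$ is a matrix $P\in GL_r(K_q)$ and a column vector $c\in K_q^r$ such that
\[
P(1/z)P(z)=1,\qquad c(1/z)=P(z)c(z).
\]
For a row vector $y$ of meromorphic functions on $\C^*$ put $y^*(z)=y(1/z)P(z)$, and define
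\begin{align*}
S_0(P)&=\{y : y\text{ and }y^*\text{ are meromorphic at }0\},\\
S_p(P)&=\{y : y^*(z)=y(p/z)\}=\{y: y(z)=y(pz)P(z)\}\qquad(p\neq0),\\
N_p(P,c)&=\{yc : y\in S_p(P)\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thmspaces}
The regular basic spaces are exactly the spaces $M=N_0(P,c)$. For $0<|p|<1$ the elliptic space $M^{[p]}=N_p(P,c)$ depends only on $M$, and has the following properties.
\begin{enumerate}
\item We have $K_0^{[p]}=K_p$, $(M+M')^{[p]}=M^{[p]}+M'^{[p]}$ and $(MM')^{[p]}=M^{[p]}M'^{[p]}$. Here a product of spaces is the span of the products of their elements.
\item Given $M$ and $M'$, the following hold for all $p$ outside a countable set: $\dim M^{[p]}=\dim M$, the map $L\mapsto L^{[p]}$ is a bijection between the subspaces of $M$ and those of $M^{[p]}$, and $\Hom(M^{[p]},M'^{[p]})\cong\Hom(M,M')$.
\item Every elliptic space with nome $p$ is of the form $M^{[p]}$.
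\end{enumerate}
\end{theorem}

By a \emph{lift of $f$ within $M$} we mean functions $F=y_pc$, defined for small $p$, such that $N_0(P,c)\subset M$, $y_p\in S_p(P)$, $y_p\to y_0\in S_0(P)$ and $f=y_0c$. In particular $F\in M^{[p]}$ and $F\to f$.

\begin{theorem}\label{thmrel}
Every element of a regular basic space $M$ has a lift within $M$. Suppose that $f_1,\ldots,f_n$ span $M$, let $F_1,\ldots,F_n$ be any lifts of them within $M$, and fix $d\geq1$. Then every polynomial relation of degree at most $d$ among the $f_i$, with coefficients in $K_0$, is the coefficientwise limit of such a relation among the $F_i$, with coefficients in $K_p$. For small $p$ outside a countable set, these relations span all relations of degree at most $d$ among the $F_i$.
\end{theorem}

The next theorem identifies the lifts of the basic Bailey integrals. We write $M_f$ for the $K_0$-span of the shifts $\sigma^jf$, $j\in\Z$.

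\begin{theorem}\label{thmint}
Let $F$ be a Bailey integral of weight $(0,1)$ and let $f$ be its value at $p=0$. Then $M_f$ is a regular basic space, and $\sigma^jF$ is a lift of $\sigma^jf$ within $M_f$. For all $p$ outside a discrete subset of the unit disc, the $K_p$-span of the shifts of $F$ equals $M_f^{[p]}$.
\end{theorem}

Combining the last two theorems gives the result announced in the abstract.

\begin{corollary}\label{coridentities}
Let $F_1,\ldots,F_n$ be Bailey integrals of weight $(0,1)$, with values $f_i$ at $p=0$. Take $k$ so large that the functions $f_i(q^jz)$, $|j|\leq k$, span $\sum_iM_{f_i}$. Then every polynomial identity among these functions with rational coefficients is the limit of an identity among the $F_i(q^jz)$, $|j|\leq k$, with elliptic coefficients.
\end{corollary}

The coefficients in this corollary are not explicit. For two-term identities we can do better, by using the symmetry of the elliptic gamma function in $p$ and $q$.

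\begin{theorem}\label{thmtrafo}
Let $F$ and $G$ be Bailey integrals of weight $(0,1)$, without factors $\theta(dz^{\pm1})$, whose parameters do not depend on $q$. Choose $\delta\in(0,1)$ smaller than the moduli of all their parameters $b$. Suppose that, for all $q$ with $|q|<\delta$ outside a countable set, the values $f$ and $g$ at $p=0$ are non-zero constant multiples of each other, and $M_f$ has only scalar endomorphisms. Then $F/G$ is independent of $z$ for $|p|,|q|<\delta$.
\end{theorem}

By Schur's lemma the condition on endomorphisms holds whenever $M_f$ is irreducible.

\section{How to lift spaces}\label{secspaces}
In this section we prove Theorem \ref{thmspaces}. The point is that the subspaces of $S_p(P)$ correspond to constant subspaces of $\C^r$, and so do not depend on $p$.

The elements of $S_0(P)$ are the meromorphic sections of a vector bundle of rank $r$ on the Riemann sphere, obtained by gluing two discs along a generic circle by means of $P$. Likewise, for $p\neq0$ the elements of $S_p(P)$ are the meromorphic sections of a bundle of rank $r$ on $\C^*/p^\Z$. Thus $S_p(P)$ always has dimension $r$ over $K_p$, and a basis forms the rows of a matrix with non-zero determinant \cite{Bir,Pra}. It is immediate from the definitions that $S_p(P)$ is stable under $\sigma$ and $y\mapsto y^*$, and that
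\[
\sigma(yc)=(\sigma y)c,\qquad \iota(yc)=y^*c.
\]
Hence $N_p(P,c)$ is a space with nome $p$.

Call $U\subset\C^r$ \emph{invariant} if $P(z)U\subset U$ for all $z$. Then $P$ induces matrices $P_U$ and $P_{\C^r/U}$, and a dimension count shows that
\begin{equation}\label{eqexact}
0\to S_p(P_{\C^r/U})\to S_p(P)\to S_p(P_U)\to0
\end{equation}
is exact. Call $p\neq0$ \emph{generic} if no positive power of $p$ lies in the multiplicative group generated by $q$ and the poles of $P$. This excludes countably many values.

\begin{lemma}\label{lemsub}
Suppose that $p=0$ or that $p$ is generic. Then every $K_p$-subspace $L\subset S_p(P)$ which is stable under $\sigma$ and $*$ is of the form $\{y\in S_p(P): yU=0\}$ for a unique invariant subspace $U$.
\end{lemma}
\begin{proof}
Let the rows of $Y$ be a basis of $L$. The kernel $U(z)=\ker Y(z)$, defined for generic $z$, extends to a holomorphic map from $\C^*$ to a Grassmannian. Stability of $L$ gives
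\[
U(qz)=U(z),\qquad U(1/z)=P(z)U(z).
\]
It suffices to show that $U(z)$ is constant. It is then invariant, and $L$ is its annihilator by \eqref{eqexact} and a comparison of dimensions.

If $p=0$, the map $U$ is holomorphic at the origin, so $U(z)=\lim_kU(q^kz)=U(0)$.

If $p\neq0$, then $Y(z)=Y(pz)P(z)$ gives $U(pz)=P(z)U(z)$. We can represent $U(z)$ by a holomorphic Pl\"ucker vector $u(z)$ without zeros which satisfies $u(qz)=\kappa z^{-d}u(z)$, where $d\geq0$ is the degree of the induced map on $\C^*/q^\Z$. Then
\[
\bigl(\textstyle\bigwedge^{\dim U}P(z)\bigr)u(z)=\phi(z)u(pz)
\]
for a scalar function $\phi$ with $\phi(qz)=p^d\phi(z)$. The zeros and poles of $\phi$ are poles of $P(z)$ or of $P(z)^{-1}=P(1/z)$. Write $\phi(z)=Cz^k\prod_a\theta(z/a)^{m_a}$ with $\sum_am_a=0$. We find $p^d=q^k\prod_aa^{m_a}$. As $p$ is generic, $d=0$ and $U$ is constant.
\end{proof}

We call a datum \emph{minimal} if no proper invariant subspace contains all values of $c$. By \eqref{eqexact}, restricting a datum to the smallest invariant subspace containing these values does not change $N_p(P,c)$ for any $p$. For a minimal datum, Lemma \ref{lemsub} applied to the kernel of $y\mapsto yc$ shows that
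\begin{equation}\label{eqiso}
S_p(P)\cong N_p(P,c)\qquad\text{if $p=0$ or $p$ is generic.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmspaces}]
Let $(P,c)$ be minimal and let the rows of $Y$ be a basis of $S_0(P)$. Then $Yc$ is a basis of $N_0(P,c)$, and $Y$ is a fundamental matrix of its system. So $N_0(P,c)$ is regular.

Now take a regular basic space or an arbitrary elliptic space. By Galois descent it has a basis $\mathbf f$ with $\iota\mathbf f=\mathbf f$. The matrix in $\mathbf f(qz)=A(z)\mathbf f(z)$ then satisfies $A(1/qz)A(z)=1$. Consequently, if $Y(z)$ is a fundamental matrix, so is $Y(1/z)$. For $p=0$ we choose $Y$ meromorphic on $\C$. For $p\neq0$ the meromorphic solutions form a $K_q$-vector space of full dimension \cite{Pra}, on which $z\to p/z$ acts as a semilinear involution. By Galois descent again we can choose $Y$ with $Y(p/z)=Y(z)$. In both cases put
\[
P(z)=Y(1/z)^{-1}Y(z),\qquad c=Y^{-1}\mathbf f.
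\]
This is a connection datum with $Y^*=Y$, and the rows of $Y$ form a basis of $S_p(P)$. So the given space is $N_p(P,c)$. This proves the first assertion, and it proves (3) once we know that $M^{[p]}$ is well defined.

Direct sums and tensor products of data clearly give sums and products of the spaces $N_p$. Suppose that $(P,c)$ and $(P',c')$ are minimal and that $N_0(P,c)\subset N_0(P',c')$. Let $U$ be the smallest subspace which is invariant under $P\oplus P'$ and contains the values of $c\oplus c'$. By \eqref{eqiso}, the dimension of $U$ is that of $N_0(P,c)+N_0(P',c')$, which is the rank of $P'$. By minimality $U$ projects onto the second summand. So the direct sum, restricted to $U$, is isomorphic to $(P',c')$. We conclude that
\[
N_p(P,c)+N_p(P',c')=N_p(P',c')\qquad\text{for all }p.
\]
Therefore $M^{[p]}$ is well defined, and (1) follows.

For (2), choose minimal data for $M$ and $M'$, and let $p$ be $0$ or generic for $P\oplus P'$. The statement on dimensions is \eqref{eqiso}. By Lemma \ref{lemsub}, the subspaces of $N_p(P,c)$ are the spaces attached to the quotient data on $\C^r/U$, with $U$ invariant. Applied to the graph of a homomorphism $S_p(P)\to S_p(P')$, the same lemma shows that the homomorphisms are the maps $y\mapsto yC$, where $C$ is a constant matrix with $PC=CP'$. Neither description involves $p$.
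\end{proof}

\section{How to lift functions and relations}\label{secfunctions}
So far $p$ has been fixed. To let it tend to $0$, we view the equation $y(z)=y(pz)P(z)$ as a small perturbation of a Riemann--Hilbert problem on a circle.

\begin{proposition}\label{proplimit}
Every $y\in S_0(P)$ is a limit of elements $y_p\in S_p(P)$ as $p\to0$.
\end{proposition}
\begin{proof}
Choose a circle $|z|=\rho$ on which $P$ is holomorphic and invertible, and a point $d$ with $0<|d|<\rho$. Let $L^2$ denote the square integrable row vectors on the circle. Let $H_k^+\subset L^2$ be the Hardy space of the inside, enlarged by allowing a pole of order at most $k$ at $d$. Let $H^-$ be the Hardy space of the outside, including the constants. For small $p$ define
\[
T_p:H_k^+\oplus H^-\to L^2,\qquad T_p(u,v)=u(z)+v(z/p)-\bigl(u(pz)+v(z)\bigr)P(z),
\]
where for $p=0$ we read $v(\infty)$ and $u(0)$. Then $\|T_p-T_0\|=O(p)$.

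Up to finite rank, $T_0$ is the operator $(u,v)\mapsto u-vP$, which is Fredholm because $P$ is continuous and invertible on the circle \cite{CG}. So the image of $T_0$ is closed and has finite codimension. It increases with $k$ and contains all $u\in H_k^+$ with $u(0)=0$. By Runge's theorem these vectors, for all $k$ together, are dense in $L^2$. Hence $T_0$ is surjective for large $k$.

Choose a non-zero rational function $\phi$, with its only pole at $d$, with the following properties. The vector $u=\phi y$ has no other pole in $|z|\leq\rho$ and vanishes at $0$, and the vector $v=\phi yP^{-1}$ has no pole in $|z|\geq\rho$ and vanishes at $\infty$. This is possible because $yP^{-1}=y^*(1/z)$ is meromorphic at $\infty$. For large $k$ we then have $T_0(u,v)=0$. Since $T_0$ is surjective, there are $(u_p,v_p)\in\ker T_p$ which tend to $(u,v)$.

The function $\tilde y_p(z)=u_p(z)+v_p(z/p)$ on $|p|\rho<|z|<\rho$ has boundary values satisfying $\tilde y_p(z)=\tilde y_p(pz)P(z)$. It therefore extends to an element of $S_p(P)$. Inside the circle it tends to $\phi y$. Outside the circle it equals $(u_p(pz)+v_p(z))P(z)$, which also tends to $\phi y$. Convergence near the circle follows from the maximum principle. Finally we multiply $\tilde y_p$ by elements of $K_p$ which tend to $1/\phi$.
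\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrel}]
Lifts exist by Proposition \ref{proplimit}. The monomials $f^\mu$ of degree at most $d$ span the space $(K_0+M)^d$. Form the direct sum of the trivial datum and the data of the given lifts, take its $d$th tensor power, and restrict to a minimal datum $(P,c)$. Then
\[
F^\mu=y_{\mu,p}\,c,\qquad y_{\mu,p}\in S_p(P),\qquad y_{\mu,p}\to y_{\mu,0},
\]
and by \eqref{eqiso} the $y_{\mu,0}$ span $S_0(P)$. Choose a set $B$ of exponents for which they form a basis, and let $Y_p$ be the matrix with rows $y_{\nu,p}$, $\nu\in B$. It is invertible for small $p$. The row vector $a_{\mu,p}=y_{\mu,p}Y_p^{-1}$ has entries in $K_p$ and tends to $a_{\mu,0}$. We obtain the relations
\[
F^\mu=\sum_{\nu\in B}(a_{\mu,p})_\nu F^\nu\qquad(\mu\notin B).
\]
If $p=0$, or if $p$ is small and generic, the monomials indexed by $B$ are linearly independent by \eqref{eqiso}. In these cases the displayed relations are therefore a basis of all relations of degree at most $d$.
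\end{proof}

\section{How to lift integrals}\label{secintegrals}
In this section we show that every Bailey integral has a factorization like \eqref{eqmodel}. We work with arbitrary weights, so that we can use induction.

\begin{definition}
A \emph{family} of weight $(n,\lambda)$ and rank $r$ is a function
\[
F(z)=y(z,p/z)\,c(z)\qquad(|p|<1)
\]
without poles on the unit circle, such that the following hold.
\begin{itemize}
\item The column vector $c$ and an $r\times r$ matrix $P$ are meromorphic on $\C^*$ and independent of $p$, and
\[
c(qz)=\frac{(-qz)^n}{\lambda}c(z),\qquad P(qz)=\frac{\lambda^2}{q^n}P(z),\qquad P(1/z)P(z)=1,\qquad c(1/z)=P(z)c(z).
\]
\item For some $R>1$ the row vector $y(z_1,z_2)=y(z_2,z_1)$ is holomorphic on $|z_1|,|z_2|<R$, $|z_1z_2|<1$, and
\[
y(z,p/z)=y(1/z,pz)P(z).
\]
\end{itemize}
The family is \emph{reduced} if the entries of $y(z,0)$ are linearly independent over $\C$.
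\end{definition}

With $p=z_1z_2$ we have
\[
\Gamma(az_1,az_2)=\frac{(qz_1/a,qz_2/a;p,q)}{(az_1,az_2;p,q)}.
\]
This is holomorphic on the required domain if $|a|<1$, and its reciprocal is if $|a|>|q|$. So by \eqref{eqmodel} the first two elementary factors are reduced families of rank one, of the stated weights. For the third we take $y=P=1$. A product of families is a family, by taking tensor products, and multiplication by an elementary factor preserves reducedness.

It remains to treat the transform. Its kernel is not invariant under $w\to p/w$, but it becomes so after multiplication by $\theta(tz^{\pm1}/w)$. We will produce this theta function by subtracting terms whose integral is zero. As in the usual derivation of recurrences \cite{RS}, these terms are antisymmetric under $z\to p/z$. The coefficients needed for the subtraction turn out to be free of $p$.

\begin{proposition}\label{proptransform}
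Let $F$ be a family of weight $(2,t^{-2})$, with $|t|<1$ and $t^2\notin q^\Z$. Then its transform $G$ is a family of weight $(2,t^2)$. If $F$ is reduced, so is $G$.
\end{proposition}
\begin{proof}
Write $y(z)$ for $y(z,p/z)$, and put
\begin{equation}\label{eqe}
\kappa(z,w)=\frac{\Gamma(tz^{\pm1}w^{\pm1})}{\Gamma(z^{\pm2})},\qquad e(z,w)=\frac{z\,\theta(tw^{\pm1}/z)}{\theta(z^{-2})}.
\end{equation}
For $\eta\in\C^r$ let
\[
\epsilon_\eta(z,w)=e(z,w)\eta+e(1/z,w)P(1/z)\eta.
\]
By \eqref{eqbasic} we have $e(qz,w)=t^2q^2z^2e(z,w)$. It follows that $c$ and all $\epsilon_\eta(\cdot,w)$ satisfy
\begin{equation}\label{eqpsi}
\psi(qz)=t^2q^2z^2\psi(z),\qquad \psi(1/z)=P(z)\psi(z).
\end{equation}
Their poles are bounded by a divisor $D$ which is independent of $w$ and invariant under $z\to qz$ and $z\to1/z$. Let $\Psi$ be the space of solutions of \eqref{eqpsi} with poles bounded by $D$. Define $X$ in the same way, with the multiplier $t^2q^3z^4$ in place of $t^2q^2z^2$. Both spaces are finite-dimensional and independent of $p$ and $w$.

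Choose $1<\rho<\min(R,1/|t|)$ such that $D$ has no point in $1<|z|\leq\rho$. For $w$ near the unit circle and $\psi\in\Psi$ set
\[
\langle\psi\rangle_w=\int_{|z|=\rho}y(z)\psi(z)\kappa(z,w)\frac{dz}{2\pi iz}.
\]
Then $G(w)=\langle c\rangle_w$ and $\langle\psi\rangle_w=\langle\psi\rangle_{1/w}$.

We first show that $\langle\epsilon_\eta\rangle_w=0$. By continuity we may assume $p\neq0$. The integrand is $(\omega(z)+\omega(1/z))\eta$, where by \eqref{eqbasic}
\[
\omega(z)=y(z)e(z,w)\kappa(z,w)=z\,\theta(z^2;p)\,\Gamma(tzw^{\pm1},tpw^{\pm1}/z)\,y(z).
\]
This function is holomorphic on $|p|/\rho\leq|z|\leq\rho$ and satisfies $\omega(p/z)=-\omega(z)$. So its constant term vanishes, and hence so do its integrals over $|z|=\rho^{\pm1}$.

Next we decompose $\Psi$. For generic $w$ we have $e(t/w,w)=0$, and therefore
\[
\epsilon_\eta(w/t,w)=\frac wt\,\theta(t^2)\,\eta,\qquad\text{with }\theta(t^2)\neq0.
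\]
An element of $\Psi$ which vanishes at $w/t$ also vanishes at $t/w$, so it lies in $\theta(tz^{\pm1}/w)X$. Thus
\begin{equation}\label{eqsplit}
\Psi=\theta(tz^{\pm1}/w)X\oplus E_w,\qquad E_w=\{\epsilon_\eta(\cdot,w):\eta\in\C^r\}.
\end{equation}
Let $\pi_w:\Psi\to X$ be the resulting projection, which is meromorphic in $w$. We define a vector in $X$, an endomorphism of $X$ and a linear form on $X$ by
\begin{gather*}
\tilde c(w)=\pi_wc,\qquad \tilde P(w)\chi=\pi_{1/w}\bigl(\theta(tz^{\pm1}/w)\chi\bigr),\\
\tilde y(w_1,w_2)\chi=\int_{|z|=\rho}y(z)\chi(z)\frac{\Gamma(tw_1z^{\pm1},tw_2z^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}{2\pi iz}\qquad(p=w_1w_2).
\end{gather*}
The first two do not involve $p$. The third is symmetric, and holomorphic for $|w_1|,|w_2|<1/(|t|\rho)$, $|w_1w_2|<1$. Moreover $\tilde y(w,p/w)\chi=\langle\theta(tz^{\pm1}/w)\chi\rangle_w$. Since $E_w$ integrates to zero, this gives $\langle\psi\rangle_w=\tilde y(w,p/w)\pi_w\psi$ for all $\psi\in\Psi$. Hence
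\[
G(w)=\tilde y(w,p/w)\tilde c(w),\qquad \tilde y(w,p/w)=\tilde y(1/w,pw)\tilde P(w).
\]

From $E_{1/w}=E_w$ we get $\pi_{1/w}=\tilde P(w)\pi_w$. This shows that $\tilde c(1/w)=\tilde P(w)\tilde c(w)$ and $\tilde P(1/w)\tilde P(w)=1$. We also have $E_{qw}=E_w$, while $\theta(tz^{\pm1}/w)$ is multiplied by $(t/qw)^2$ under $w\to qw$. Therefore
\[
\pi_{qw}=\frac{q^2w^2}{t^2}\pi_w,\qquad \pi_{1/qw}=t^2w^2\pi_{1/w},\qquad\tilde P(qw)=\frac{t^4}{q^2}\tilde P(w).
\]
So $G$ is a family of weight $(2,t^2)$.

Finally suppose that $F$ is reduced and that $\tilde y(w,0)\chi=0$ for all $w$. This means that
\[
\int_{|z|=\rho}H(z)\frac{(qwz^{\pm1}/t;q)}{(twz^{\pm1};q)}\frac{dz}{2\pi iz}=0,\qquad H(z)=y(z,0)\chi(z)(z^{\pm2};q).
\]
By the $q$-binomial theorem, the coefficient of $w^k$ in the quotient is a polynomial in $z+1/z$ of degree $k$, with leading coefficient $t^k\prod_{j=1}^k(1-q^j/t^2)/(1-q^j)\neq0$. So $H$ is orthogonal to all $z^k+z^{-k}$, and its Laurent coefficients on $|z|=\rho$ satisfy $h_{-k}=-h_k$. The Laurent series then converges on $1/\rho\leq|z|\leq\rho$, and shows that $H(1/z)=-H(z)$. But $H(1/z)=H(z)$ by construction, so $y(z,0)\chi(z)=0$. As $\chi(qz)$ is a scalar multiple of $\chi(z)$, we get $y(q^jz,0)\chi(z)=0$ for all $j\geq0$. Lemma \ref{lemcas} now gives $\chi=0$.
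\end{proof}

\begin{proof}[Proof of Theorem \ref{thmint}]
By induction $F$ is a reduced family. Its weight is $(0,1)$, so $(P,c)$ is a connection datum. Put $y_p(z)=y(z,p/z)$. For $p\neq0$ it satisfies $y_p(z)=y_p(pz)P(z)$ near the unit circle, so it extends to an element of $S_p(P)$. For $p=0$ it is holomorphic at the origin and satisfies $y_0^*=y_0$, so it extends to an element of $S_0(P)$. The extension is meromorphic in $(z,p)$. We have $y_p\to y_0$, directly on $|z|<R$, and through $y_p(z)=y(1/z,pz)P(z)$ on $|z|>1/R$.

By Lemma \ref{lemcas} the Casoratian of the entries of $y_p$ is non-zero for $p=0$, and hence for all $p$ outside a discrete set. For these $p$ the shifts of $y_p$ span $S_p(P)$, so the shifts of $F$ span $N_p(P,c)$. In particular $M_f=N_0(P,c)$, and all assertions follow.
\end{proof}

This proof applies to any reduced family of weight $(0,1)$. We close the section with a class of families which do not come from the Bailey chain, the integrals of Selberg type.

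\begin{proposition}\label{propselberg}
Let $F$ be as in \eqref{eqdensity}, with $|t_r|<1$ and $|s_j|>|q|$, of weight $(2,t^{-2}u^{2-2n})$. Suppose that $|t|,|u|<1$, and that $u^k,t^2u^{k-1}\notin q^\Z$ for $1\leq k\leq n$. Then
\[
G(w)=\int_{|z_i|=1}\prod_{i<j}\frac{\Gamma(uz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^nF(z_i)\kappa(z_i,w)\frac{dz_i}{2\pi iz_i}
\]
is a family of weight $(2n,t^{2n})$ and rank $\binom{n+m}{n}$.
\end{proposition}
\begin{proof}
Let $\Psi_n$ be the space of symmetric functions of $z_1,\ldots,z_n$ which, in each variable, are invariant under $z\to qz$ and $z\to1/z$ and have poles bounded by the zeros of $\prod_j\theta(s_jz^{\pm1})$. Its dimension is $\binom{n+m+1}{n}$. Write $F=yc$, with $c(z)=\prod_j\theta(s_j/z)/\prod_r\theta(t_r/z)$. For $\phi\in\Psi_{n-1}$ put
\[
\epsilon_\phi=\sum_{i=1}^n\ \sum_{x\in\{z_i,1/z_i\}}\frac{e(x,w)}{c(x)}\prod_{j\neq i}\frac{\theta(uz_j^{\pm1}/x)}{\theta(z_j^{\pm1}/x)}\ \phi(z_1,\ldots,\widehat{z_i},\ldots,z_n).
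\]
Each term is $q$-elliptic by the condition on the weight. The simple poles at $z_i^2\in q^\Z$ and $z_iz_j^{\pm1}\in q^\Z$ cancel by symmetry, so $\epsilon_\phi\in\Psi_n$. The product of a term with the integrand is holomorphic in $x$ on $|p|\leq|x|\leq1$ and changes sign under $x\to p/x$, by \eqref{eqmodel} and the formula for $\omega$. So $\epsilon_\phi$ integrates to zero.

Let $w$ be generic, and suppose that $\epsilon_\phi$ vanishes at $z_1=t/w$. Specialize $z_i=u^{i-1}t/w$ for $i\leq k$. Of the terms with $i\leq k$ only the one with $x=1/z_k$ survives, and its coefficient is non-zero by our assumptions. In the terms with $i>k$, the function $\phi$ is evaluated at points containing all of $z_1,\ldots,z_k$. Descending induction on $k$ shows that $\phi$ vanishes whenever its first $k-1$ arguments are specialized in this way. For $k=1$ this says $\phi=0$.

The elements of $\Psi_n$ vanishing at $z_1=t/w$ form a space $\prod_i\theta(tz_i^{\pm1}/w)X$, where $X$ is independent of $w$ and has dimension $\binom{n+m}{n}=\dim\Psi_n-\dim\Psi_{n-1}$. So we have the analogue of \eqref{eqsplit}. The construction of $\tilde y$, $\tilde P$ and $\tilde c=\pi_w1$ now proceeds as before, with $\pi_{qw}=(qw/t)^{2n}\pi_w$.
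\end{proof}

We do not claim that this family is always reduced. It is reduced whenever the shifts of its value at $p=0$ span a space of the full dimension $\binom{n+m}{n}$ over $K_0$, which is again a condition at the basic level.

\section{Transformation formulas and examples}\label{sectrafo}
Theorem \ref{thmint} shows that two integrals with the same limit are related by a $q$-difference operator. By symmetry they are also related by a $p$-difference operator, and together these facts leave room only for a constant.

\begin{proof}[Proof of Theorem \ref{thmtrafo}]
The functions $F$ and $G$ are symmetric in $p$ and $q$. They are meromorphic in $(z,p,q)$ for $z\in\C^*$ and $0<|p|,|q|<\delta$, as one sees inductively by continuing \eqref{eqtransform} and picking up residues. Consider the matrix
\[
\Phi=\bigl(F(p^iq^jz)\bigr)_{i,j\in\Z}
\]
over the field of meromorphic functions of $z$. By Casorati's criterion its rank is the dimension of the $K_p$-span of the $q$-shifts of $F$. Moreover $G$ lies in this span if and only if adjoining the column $(G(p^iz))_i$ does not increase the rank.

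Let $r$ be the maximal rank of $\Phi$. It is finite, by Theorem \ref{thmint} applied to a sufficiently general $q$. It is attained outside a proper analytic set $Z$ of pairs $(p,q)$, which we may take symmetric. For $q$ outside a countable set we have $M_f=M_g$. By Theorem \ref{thmint}, the $q$-shifts of $F$ and those of $G$ then both span $M_f^{[p]}$, for all $p$ outside a discrete set. So all minors of size $r+1$ of the enlarged matrix vanish identically. Hence $G$ lies in the $K_p$-span of the $q$-shifts of $F$ for every $(p,q)\notin Z$.

Interchanging $p$ and $q$, we find for $(p,q)\notin Z$ that $G=\mathcal DF$, where $\mathcal D$ is a combination of $p$-shifts with coefficients in $K_q$. The operator $\mathcal D$ commutes with $\sigma$ and with multiplication by $K_p$. Now fix $q$ outside a countable set, and then $p$ outside a countable set. Then $\mathcal D$ maps $M_f^{[p]}$ to itself. It commutes with $\iota$ on this space, because it sends the symmetric generator $F$ to the symmetric function $G$. By Theorem \ref{thmspaces}(2) it acts as a scalar. Thus $F/G$ is independent of $z$ for these $(p,q)$, and by analytic continuation for all $|p|,|q|<\delta$.
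\end{proof}

The same proof works for the integrals of Proposition \ref{propselberg} when they are reduced. We first test the theorem on known identities. Take $m=0$ in \eqref{eqdensity}, and write $s=t_1\cdots t_5$. The Nassrallah--Rahman integral \cite[(6.4.1)]{GR} says that at $p=0$ the transform is a constant multiple of
\[
\frac{\Gamma(tt_3w^{\pm1},tt_4w^{\pm1},tt_5w^{\pm1})}{\Gamma(sw^{\pm1}/t)}.
\]
This product also has weight $(2,t^2)$, and after normalization the space $M_f$ is one-dimensional. So the two functions are proportional for all $p$. By permutation symmetry, the quotient of $E_0$ by $\prod_{r<r'}\Gamma(t_rt_{r'})/\prod_r\Gamma(s/t_r)$ depends on the $t_r$ only through $s$. The residue at $t_1t_2=1$ then gives its value, and we recover Spiridonov's evaluation \cite{Spi1}. Likewise, for $m=0$ the family in Proposition \ref{propselberg} has rank one. Gustafson's integral \cite{Gus} therefore implies the elliptic Selberg evaluation of \cite{Rtrafo}, up to a factor depending only on $s$, $u$, $p$ and $q$.

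The theorems also apply where no identity has been written down. By Theorems \ref{thmspaces} and \ref{thmint}, for all but countably many $p$ a Bailey integral satisfies a difference equation of exactly the same minimal order as its limit. In particular it satisfies a first order equation, as a product of elliptic gamma functions does, if and only if its limit does. By Corollary \ref{coridentities}, any product formula or determinant identity among the basic integrals, for any admissible specialization of their parameters, has an elliptic analogue. The search for such identities can thus be carried out at $p=0$.

Theorem \ref{thmspaces} is not restricted to hypergeometric functions either. For instance, two regular symmetric $q$-difference equations which are related by a rational gauge transformation compatible with the symmetry have isomorphic lifts. Gauge equivalence of symmetric equations is the notion of isomonodromy behind the elliptic Painlev\'e and Garnier systems \cite{OR,Rnc}.

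Finally, the restriction to the top level cannot simply be dropped from Theorem \ref{thmtrafo}. In the other directions considered in \cite{vdB} the integrals contain factors such as $\Gamma(p^{1/2}az^{\pm1})$. These tend to $1$, so the limit no longer determines the elliptic function. Whether every identity at those lower levels nevertheless has an elliptic analogue remains open.

\end{document}
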